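\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\bf The threshold between very singular solutions and razor blades for the heat equation with degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_\infty$ be the limit as $k\to\infty$ of the solutions of $\partial_tu-\Delta u+h(x)u^p=0$, $p>1$, with initial data $k\delta_0$. For radial $h$, with no monotonicity or continuity assumed, we prove that $u_\infty$ is a very singular solution if $\int_0^1r\ln\big(1/\int_0^rh\big)\,dr<\infty$, and is singular along the whole time axis otherwise. The proof requires an integrability condition which holds for every $h$ if $p<1+2/N$, and for every flat $h$. For each $p\ge1+2/N$ we show that the criterion is false without it. For nondecreasing $h$ we prove that $u_\infty$ is the maximal solution, classify the isolated singularities, and, in the flat case, find the growth of $\ln u_\infty(0,t)$ with its exact constant. The same threshold governs propagation along $\frac12$-H\"older curves.
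\end{abstract}

\section{Introduction}

Let $p>1$. We study nonnegative solutions of
\begin{equation}\label{E}
\partial_tu-\Delta u+h(x)u^p=0\quad\text{in }Q_\infty,\qquad Q_T:=\R^N\times(0,T).
\end{equation}
The potential $h\ge0$ is measurable and locally bounded, and it does not vanish a.e.\ in any ball $B_r=\{|x|<r\}$. We always assume that $h$ is \emph{admissible}:
\begin{equation}\label{adm}
I(T):=\iint_{Q_T}hE^p\,dx\,dt<\infty\quad\forall T>0,\qquad E(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}.
\end{equation}
Then \eqref{E} has a solution $u_k$ with initial data $k\delta_0$, and $u_k$ increases with $k$ to a limit $u_\infty$. We say that $u_\infty$ is a \emph{very singular solution} (V.S.S.) if it is bounded in $\R^N\times[\tau,\infty)$ for every $\tau>0$. We call it a \emph{razor blade} (R.B.) if $u_\infty(x,t)\to\infty$ as $x\to0$ for every $t>0$.

For $h\equiv1$ and $p<1+2/N$, the V.S.S.\ is that of Brezis, Peletier and Terman \cite{BPT}. Shishkov and V\'eron \cite{SV} treated $h=|x|^\beta$ and then potentials of the form $e^{-\omega(|x|)/|x|^2}$. They proved that $u_\infty$ is a V.S.S.\ if $\omega$ is nondecreasing, $\int_0^1\omega(s)s^{-1}ds<\infty$ and $s\omega'\le(2-\alpha_0)\omega$ for some $\alpha_0\in(0,2)$. They also proved that it is a R.B.\ if $\liminf_{s\to0}\omega(s)>0$, and they asked what happens in between.

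The closest later work is that of Marcus and Shishkov \cite{MS2}, who showed that the Dini condition on $\omega$ is the threshold for potentials compared with a profile for which $\omega(s)/s^2$ is monotone. When the condition holds, they obtain a maximal solution. When it fails, they construct a sequence of solutions whose data concentrate to an infinite mass at the origin and whose limit blows up on the time axis. Elliptic counterparts are in \cite{MS1,Sh}.

Our first result concerns $u_\infty$ itself and needs no monotone profile. It involves a strict form of admissibility:
\begin{equation}\label{S}
\int_0^1\!\!\int_{B_1}hE^q\,dx\,dt<\infty\quad\text{for some }q>p.
\end{equation}
This holds for every $h$ if $p<1+2/N$. It holds for every $p$ if $h$ is \emph{flat}, that is, $h(x)=O(|x|^\beta)$ at $0$ for all $\beta$.

\begin{thm}\label{A}
{\rm(i)} Assume $h(x)\ge h_0(|x|)\ge0$ in $B_1$, with $h_0$ measurable and
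\begin{equation}\label{DH}
\int_0^1r\ln\frac1{H(r)}\,dr<\infty,\qquad H(r):=\int_0^rh_0(s)\,ds.
\end{equation}
Then $u_\infty$ is a V.S.S.

{\rm(ii)} Assume \eqref{S} and $\int_0^1r\ln\big(1/\int_{B_r}h\,dx\big)\,dr=\infty$. Then $u_\infty$ is a R.B., and it is nondecreasing in $t$.

In particular, if $h(x)=h_0(|x|)$ satisfies \eqref{S}, then $u_\infty$ is a V.S.S.\ when \eqref{DH} holds and a R.B.\ when it fails.
\end{thm}

For example, let $h$ be the indicator function of the union of the shells $2^{-j}<|x|<2^{-j}+e^{-K_j}$, where $K_j$ increases and $K_j/j\to\infty$. Then $u_\infty$ is a V.S.S.\ exactly when $\sum4^{-j}K_j<\infty$. Comparison with monotone profiles gives no information in this case.

We call $h$ \emph{monotone} if it is radial, nondecreasing in $|x|$ and positive for $x\neq0$, and we then write $h=e^{-\ell(|x|)}$. Since $\frac r2h(\frac r2)\le H(r)\le rh(r)$, condition \eqref{DH} becomes
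\begin{equation}\label{D}
\int_0^1r\,\ell(r)\,dr<\infty.
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$.

\begin{thm}\label{B}
Let $h$ be monotone and flat, and assume \eqref{D}. Put $\nu=(p-1)\lambda_1$ and $\Theta(L)=\int_0^12r(\ell(r)-L)_+dr$. For every $\ep\in(0,1)$ and all small $t$,
$$(1-\ep)\,\Theta^{-1}\big((1+\ep)\nu t\big)\le(p-1)\ln u_\infty(0,t)\le(1+\ep)\,\Theta^{-1}\big((1-\ep)\nu t\big).$$
\end{thm}

For $h=\exp(-|x|^{-\alpha})$ with $0<\alpha<2$, this gives
$$\ln u_\infty(0,t)\sim\frac1{p-1}\left(\frac{\alpha}{(2-\alpha)(p-1)\lambda_1t}\right)^{\alpha/(2-\alpha)}\quad\text{as }t\to0.$$
The estimate of \cite{SV} is an upper bound of order $t^{-2/(2-\alpha)}$.

For monotone $h$, let $v_\ep$ be the limit as $M\to\infty$ of the solutions with data $M\chi_{B_\ep}$. The \emph{maximal solution} is $\bar u=\lim_{\ep\to0}v_\ep$, and we apply the terms V.S.S.\ and R.B.\ to it as well. Let $\mathcal S$ be the class of nonnegative solutions in $Q_\infty$ which are continuous in $\overline{Q}_\infty\setminus\{(0,0)\}$ and vanish for $t=0$, $x\ne0$. The next result extends the classification given in \cite{SV} for $h=|x|^\beta$.

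\begin{thm}\label{C}
Let $h$ be monotone and satisfy \eqref{S}. Then $\bar u=u_\infty$. Every element of $\mathcal S$ equals $u_k$ for some $k\in[0,\infty]$, and $u_\infty\in\mathcal S$ if and only if \eqref{D} holds.
\end{thm}

One would like to remove \eqref{S}. This is possible in the criterion for $\bar u$. For $u_\infty$ it is impossible at every exponent for which \eqref{S} is a restriction.

\begin{thm}\label{Dthm}
{\rm(i)} For every monotone admissible $h$, the function $\bar u$ is a V.S.S.\ if \eqref{D} holds and a R.B.\ otherwise.

{\rm(ii)} Let $p\ge1+2/N$. There is a bounded, continuous, monotone, admissible $h$ with $\limsup_{r\to0}r^2\ell(r)=\infty$ for which $u_\infty$ is a V.S.S. For this $h$, condition \eqref{D} fails and $u_\infty\ne\bar u$.
\end{thm}

Part (i) is the dichotomy of \cite{MS2}, proved here under monotonicity and admissibility alone. Part (ii) shows that the answer can depend on how the infinite initial mass is approximated.

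The authors of \cite{SV} also asked about potentials vanishing on a curve. In \cite{SV2} they proved propagation along $W^{2,\infty}$ graphs when $\liminf_{r\to0}r^2\ell(r)>0$. We obtain the exact condition for a larger class of graphs.

\begin{thm}\label{Ethm}
Let $h_0$ be bounded, monotone and flat. Let $\gamma:[0,\infty)\to\R^N$ satisfy $\gamma(0)=0$ and $|\gamma(t)-\gamma(s)|\le a|t-s|^{1/2}$, and replace $h(x)$ in \eqref{E} by $h_0(|x-\gamma(t)|)$. If $h_0$ satisfies \eqref{D}, then $u_\infty$ is a V.S.S. Otherwise $u_\infty(x,t)\to\infty$ as $x\to\gamma(t)$, for every $t>0$.
\end{thm}

The proofs do not use the local energy method of \cite{SV}. The upper bounds lower the supremum of the solution level by level, in the spirit of Domar's lemma \cite{Do} and of the eigenvalue method of \cite{KV,BHV}. The lower bounds pass through a sequence of growing balls. This idea underlies the necessity proofs of \cite{MS1,MS2,Sh}, and a single step of it appears in \cite{SV}. We transport mass rather than pointwise bounds, so that only integrals of $h$ matter. Uniqueness follows by covering $\bar u$ with boundedly many time translates of a dilate of $u_\infty$, and then applying a convexity argument of Marcus and V\'eron \cite{MV}.

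Some questions remain open. For nonradial $h$ there is a gap between the two parts of Theorem \ref{A}. We have no criterion for $u_\infty$ when both \eqref{S} and \eqref{DH} fail, and we prove uniqueness only for monotone $h$.

Sections 2 and 3 prove the two parts of Theorem \ref{A}. Section 4 contains Theorems \ref{B} and \ref{C}, Section 5 Theorem \ref{Dthm}, and Section 6 Theorem \ref{Ethm}.

\section{Existence of very singular solutions}

\subsection{Standard facts}

Solutions belong to $W^{2,1}_{q,\rm loc}$ for every finite $q$. We write $u(t)$ for $u(\cdot,t)$, and $c,C$ for positive constants which may change from line to line. If $u$ is a subsolution and $v\ge0$ is a supersolution, then $(u-v)_+$ is subcaloric, so comparison holds whenever $u$ is bounded. Sums of nonnegative supersolutions, and their multiples by constants $\ge1$, are supersolutions.

Let $S_tf$ be the bounded solution with bounded data $f\ge0$. The map $S_t$ is an $L^1$ contraction. The function $u_k(t)$ is the decreasing limit of $S_{t-\tau}(kE(\tau))$ as $\tau\to0$. Hence $u_k$ is the largest solution below $kE$, and
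\begin{equation}\label{uk}
\|kE(t)-u_k(t)\|_{L^1}\le k^pI(t).
\end{equation}
If $u$ is a nondecreasing limit of solutions and $u(t)\ge f$, then $u(t+\tau)\ge S_\tau f$. To see this, apply comparison to the minimum of $f$ and each approximating solution.

We use the Keller--Osserman estimate in the following form (see \cite{BF} and \cite[Section 2]{SV2}). If $h\ge b>0$ in $B_d(x)\times(t-d^2,t)$, then $u(x,t)\le C(N,p)(bd^2)^{-1/(p-1)}$. The same bound holds for all $t>0$ if $h\ge b$ in $B_d(x)$ and $u$ vanishes initially there. For monotone $h$ and $\rho>1$ it follows that
\begin{equation}\label{KO}
u(x,t)\le C_\rho\,\kappa(r)\quad\text{for }|x|\ge\rho r,\ t\ge r^2,\qquad\kappa(r):=(r^2h(r))^{-1/(p-1)}.
\end{equation}
The restriction $t\ge r^2$ is not needed if $u$ vanishes initially outside $B_r$.

Let $\phi$ be the first Dirichlet eigenfunction of $B_1$, with $\phi(0)=\max\phi=1$. The Dirichlet heat kernel $P_t$ of $B_1$ satisfies $P_t(x,y)\le E(x-y,t)$ and, for some $C_1=C_1(N)\ge1$,
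\begin{equation}\label{P}
\int_{B_1}P_t(x,y)\,dy\le C_1e^{-\lambda_1t}\quad(t>0),\qquad P_t(x,y)\le C_1e^{-\lambda_1t}\quad(t\ge1).
\end{equation}
For each $\sigma<1$ it is bounded below by a positive constant for $x,y\in\overline B_\sigma$ and $1\le t\le2$.

Finally, let $g\ge0$ be nonincreasing on $(0,R)$ and let $0<\eta<1$. Put $r_j=\eta^jR$, $b_0=0$, and $b_j=g(r_j)$ for $j\ge1$. Summation by parts gives
\begin{equation}\label{sum}
\eta^2\int_0^R2rg\,dr\le\sum_{j\ge1}r_j^2(b_j-b_{j-1})=\sum_{j\ge1}b_j(r_j^2-r_{j+1}^2)\le\int_0^R2rg\,dr.
\end{equation}

\subsection{Two a priori estimates}

\begin{prop}\label{upper}
Let $u\ge0$ be continuous and subcaloric in $Q_T$, $T\le\infty$, and bounded for $t\ge\tau$ whenever $\tau>0$. Let $g$ be nonincreasing on $(0,R]$, and assume that $u(x,t)\le e^{g(r)}$ whenever $r\le R$, $|x|\ge r$ and $t\ge r^2$. Then, for $L\ge g(R)$ and $0<\sigma<1$,
$$u(x,t)\le2e^L\quad\text{if}\quad t>C(N,\sigma)R^2+\frac1{\sigma^2\lambda_1}\int_0^R2r\,(g(r)-L)_+dr.$$
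\end{prop}

\begin{proof}
After an arbitrarily small time shift we may assume that $u$ is bounded. Put $r_j=\sigma^jR$ and $L_j=\max\{g(r_j),L\}$. Then $u\le2e^{L_J}$ for large $J$. This is clear if $g$ is unbounded, and follows by letting $r\to0$ in the hypothesis otherwise.

Suppose that $u\le2e^{L_{j+1}}$ for $t\ge t'$. For $t\ge t'+r_j^2$ the function $(u-e^{L_j})_+$ is subcaloric and vanishes outside $B_{r_j}$. By \eqref{P}, it is at most $2C_1e^{L_{j+1}-\lambda_1\tau/r_j^2}$ at time $t'+r_j^2+\tau$. Hence $u\le2e^{L_j}$ for
$$t\ge t'+r_j^2+\lambda_1^{-1}r_j^2\big(L_{j+1}-L_j+\ln(2C_1)\big).$$
Add these delays for $j=J-1,\dots,0$, and apply \eqref{sum} to $(g-L)_+$.
\end{proof}

The next lemma replaces \eqref{KO} when $h$ has no positive lower bound on annuli.

\begin{lem}\label{wall}
Assume $h(x)\ge h_0(|x|)$ in $B_1$, where $0\le h_0\le C_0$. If $r\le1$ and $H(r)>0$, then
$$u_k(x,t)\le C(p)\big(C_0H(r)^{-2}\big)^{1/(p-1)}\quad\text{for }|x|\ge r,\ t>0,\ k>0.$$
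\end{lem}

\begin{proof}
Let $M$ be the right-hand side, with $C(p)$ fixed below. Put $W(s)=M$ for $s\ge r$. For $s<r$, let $W$ solve $W''=h_0W^p$ with $W(r)=M$ and $W'(r)=0$. Since $W'\le0$, the function $W(|x|)$ is a stationary supersolution wherever it is finite. If $W$ blows up at some $s_*>0$, comparison in $\{|x|>s_*\}$ proves the lemma.

Choose $r=s_0>s_1>\cdots$ so that $\int_{s_{i+1}}^{s_i}h_0=\eta_i:=2^{-i-2}H(r)$. The limit $s_\infty$ satisfies $H(s_\infty)=H(r)/2$, so $s_\infty>0$. Also $s_i-s_{i+1}\ge\eta_i/C_0$. Suppose that $W$ is finite on $[s_\infty,r]$. Then $-W'(s_{i+1})\ge\eta_iW(s_i)^p$, and convexity gives
$$W(s_{i+2})\ge C_0^{-1}\eta_i\eta_{i+1}W(s_i)^p.$$
Thus $y_i=(H(r)^2/C_0)^{1/(p-1)}W(s_{2i})$ satisfies $y_{i+1}\ge2^{-4i-5}y_i^p$ and $y_0=C(p)$. If $y_0^{p-1}\ge2^5\,16^{1/(p-1)}$, induction gives $y_i\ge16^{i/(p-1)}y_0\to\infty$, a contradiction.
\end{proof}

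\begin{proof}[Proof of Theorem \ref{A}(i)]
By Lemma \ref{wall}, Proposition \ref{upper} applies to every $u_k$ with $e^{g(r)}=CH(r)^{-2/(p-1)}$. Taking $L=g(R)$, we find
$$u_\infty(x,t)\le CH(R)^{-2/(p-1)}\quad\text{for }t>CR^2+C\int_0^Rr\ln\frac{H(R)}{H(r)}\,dr.$$
By \eqref{DH}, this time tends to $0$ with $R$. Hence $u_\infty$ is a V.S.S., and it solves \eqref{E} by parabolic regularity. The $u_k$ are subcaloric, and outside each $B_r$ they are uniformly bounded and have zero initial data. Therefore $u_\infty\in\mathcal S$.
\end{proof}

\section{Razor blades}

\subsection{Transport of mass}

Fix $\sigma\in(0,1)$ and set
$$c_0=\tfrac12\phi\big|_{|x|=\sigma},\qquad K=C_1/c_0,\qquad\Lambda=e^{2\lambda_1}/c_0,\qquad A(r)=\int_0^{r^2}\!\!\int_{B_r}hE^p\,dx\,dt.$$
We say that $F\ge0$ \emph{carries the mass $m$ at scale $s$} if there is a function $f$ with
$$0\le f\le\min\{F,Kms^{-N}\}\chi_{B_s},\qquad\int f\,dx=m.$$
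In that case $F$ also carries every smaller mass at scale $s$.

\begin{lem}\label{step}
There is $\ep_0=\ep_0(N,p,\sigma)>0$ with the following property. Assume $m^{p-1}A(r)\le\ep_0$, and assume either that $t=0$ or that $u_\infty(t)$ carries $m$ at a scale $s\le\sigma r$. Then, for every $\tau\ge r^2$, the function $u_\infty(t+\tau)$ carries $c_0me^{-\lambda_1\tau/r^2}$ at scale $r$.
\end{lem}

\begin{proof}
The scaling $u\mapsto r^Nu(rx,r^2t)$ preserves masses and turns $A(r)$ into $A(1)$, so we take $r=1$. Let $f$ be as in the definition. If $t=0$, take $f=m\delta_0$ and $s=0$. Let $v$ and $w$ solve the heat equation and \eqref{E}, respectively, in $B_1\times(0,\infty)$, with zero boundary values and data $f$. For Dirac data, $w$ is constructed in the same way as $u_m$. Then $w(\tau)\le v(\tau)$ and $w(\tau)\le u_\infty(t+\tau)$.

Since $s^{-N}\chi_{B_s}\le CE(\cdot,s^2)$, we have $v(\tau)\le CmE(\cdot,\tau+s^2)$. For $\tau\ge1$ we also have $v(\tau)\le C_1me^{-\lambda_1\tau}$. As $p>1$, it follows that
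$$\int_0^\infty e^{\lambda_1\tau}\!\int_{B_1}hv^p\,dx\,d\tau\le Cm^p\Big(\int_0^2\!\!\int_{B_1}hE^p+\int_{B_1}h\Big)\le Cm^pA(1).$$
The last step uses that $E$ is bounded above and below on $B_1\times[\frac12,2]$. Testing the equation for $w$ with $e^{\lambda_1\tau}\phi$ now gives
$$e^{\lambda_1\tau}\int_{B_1}w(\tau)\phi\,dx\ge2c_0m-Cm^pA(1)\ge c_0m,$$
provided $\ep_0$ is small. With $m'=c_0me^{-\lambda_1\tau}$ we thus have $\int w(\tau)\ge m'$, and $w(\tau)\le Km'$ for $\tau\ge1$.
\end{proof}

\begin{prop}\label{chain}
Let $0<\eta\le\sigma$, $r_j=\eta^jR$ and $t_0=\sum_{j\ge1}r_j^2$. Let $g\ge0$ be nonincreasing on $(0,R)$, and let $m>0$ satisfy
\begin{equation}\label{cap}
\big(m\Lambda^je^{g(r_j)}\big)^{p-1}A(r_j)\le\ep_0\quad\forall j\ge1.
\end{equation}
Then $u_\infty(t)$ carries $m$ at scale $\eta R$ for every finite $t$ with
$$t_0\le t\le t_0+\frac{\eta^2}{\lambda_1}\int_0^R2rg\,dr.$$
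\end{prop}

\begin{proof}
Take $b_j$ as in \eqref{sum} and put $m_j=m\Lambda^je^{b_j}$. Suppose that at some time $u_\infty$ carries $m_j$ at scale $r_{j+1}$, or that the time is $0$. By Lemma \ref{step}, $u_\infty$ carries $m_{j-1}$ at scale $r_j$ after any delay $\tau_j$ with
$$r_j^2\le\tau_j\le2r_j^2+\lambda_1^{-1}r_j^2(b_j-b_{j-1}).$$
By \eqref{sum}, each $t$ in the statement is a sum $\tau_1+\dots+\tau_J$ of such delays when $J$ is large. Start at time $0$ with $j=J$ and descend to $j=1$.
\end{proof}

\begin{cor}\label{life}
Take $\sigma=\frac12$. Let $q>p$, let $g\ge0$ be nonincreasing, and assume
$$\int_0^1\!\!\int_{B_1}hE^q\le C_0,\qquad\int_{B_r}h\le C_0e^{-g(r)}\quad(0<r<1).$$
There are $\eta\in(0,\frac12]$ and $\theta,c>0$, depending only on $N,p,q,C_0$, with the following property. For $R\le1$, the function $u_\infty(t)$ carries $cR^{-2\theta}$ at scale $\eta R$ for every finite $t$ with $t_0\le t\le t_0+c\int_0^Rrg\,dr$. Here $t_0=\eta^2R^2/(1-\eta^2)\le R^2$.
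\end{cor}

\begin{proof}
Define $\theta$ by $\theta(p-1)=1-p/q$. H\"older's inequality gives
\begin{equation}\label{holder}
A(r)\le C_0\big(r^2e^{-g(r)}\big)^{1-p/q}.
\end{equation}
Choose $\eta\le\frac12$ with $\Lambda\eta^{2\theta}\le1$, and $c$ with $c^{p-1}C_0\le\ep_0$. Then \eqref{cap} holds with $m=cR^{-2\theta}$ and with $\theta g$ in place of $g$.
\end{proof}

\subsection{Formation of the razor blade}

\begin{lem}\label{point}
Assume $u_\infty(t)\ge f$, where $0\le f\le M\chi_{B_{r/2}}$ and $hM^{p-1}\le br^{-2}$ in $B_r$. For every $\sigma'<1$,
$$u_\infty\ge c(N,b,\sigma')\,r^{-N}\int f\,dx\quad\text{in }\overline B_{\sigma'r}\times[t+r^2,t+2r^2].$$
\end{lem}

\begin{proof}
Let $v$ be the Dirichlet heat evolution of $f$ in $B_r$. Since $v\le M$, the function $e^{-b\tau/r^2}v(\tau)$ is a subsolution. The lower bound for the Dirichlet kernel concludes the proof.
\end{proof}

\begin{lem}\label{dirac}
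Let $0\le f_n\le Cs_n^{-N}\chi_{B_{s_n}}$, with $\int f_n=k$ and $s_n\to0$. Then $S_tf_n\to u_k(t)$ uniformly in $\R^N$, for each $t>0$.
\end{lem}

\begin{proof}
We have $S_\tau f_n\le e^{\tau\Delta}f_n\le CE(\cdot,\tau+s_n^2)$, and hence $\|e^{\tau\Delta}f_n-S_\tau f_n\|_{L^1}\le CI(\tau+s_n^2)$. Also $e^{\tau\Delta}f_n\to kE(\tau)$ in $L^1$. By \eqref{uk} and the contraction property,
$$\limsup_n\|S_tf_n-u_k(t)\|_{L^1}\le CI(\tau)\quad\text{for every }\tau\in(0,t).$$
Thus convergence holds in $L^1$ at every positive time. It is uniform because $|S_tf_n-u_k(t)|$ is subcaloric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Apply Corollary \ref{life} with $g(r)=\ln^+(1/\int_{B_r}h)$. Since $\int_0^Rrg\,dr=\infty$ for every $R$, the function $u_\infty(t)$ carries $cR^{-2\theta}$ at scale $\eta R$ for all $t\ge R^2$.

For small $R$ it therefore carries the smaller mass $\min\{1,R^{N-2/(p-1)}\}$. The corresponding $f$ is at most $CR^{-2/(p-1)}$. As $h$ is bounded in $B_1$, Lemma \ref{point} applies with $b$ independent of $R$, and gives
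\begin{equation}\label{RB}
u_\infty\ge c\min\{R^{-N},R^{-2/(p-1)}\}\quad\text{in }B_{R/2}\times[2R^2,\infty).
\end{equation}
Hence $u_\infty$ is a R.B.

For any $\tau,k>0$, the function $u_\infty(\tau)$ carries $k$ at arbitrarily small scales. Lemma \ref{dirac} gives $u_\infty(t+\tau)\ge u_k(t)$, and letting $k\to\infty$ proves the monotonicity in $t$.

For radial $h$ we have $\int_{B_r}h\le CH(r)$ when $r\le1$. The last assertion of the theorem follows.
\end{proof}

\section{Monotone potentials}

In this section $h$ is monotone. We begin with Aleksandrov's reflection argument.

\begin{lem}\label{radial}
The elements of $\mathcal S$, and the functions $u_\infty$, $v_\ep$ and $\bar u$, are radial and nonincreasing in $|x|$. Every $u\in\mathcal S$ satisfies $u\le\bar u$. In particular $u_\infty\le\bar u$.
\end{lem}

\begin{proof}
Let $u\in\mathcal S$ or $u=S_t(M\chi_{B_\ep})$, and let $|y|<|x|$. Let $\Sigma$ be the half-space of points closer to $x$ than to $y$, and let $z\mapsto z^*$ be the reflection in $\partial\Sigma$. Then $0\notin\overline\Sigma$, and $|z^*|\le|z|$ in $\Sigma$. So $u(z^*,t)$ is a supersolution in $\Sigma$ which dominates $u$ on the parabolic boundary. By \eqref{KO}, $u$ is bounded in $\Sigma$, and hence $u(x,t)\le u(y,t)$. Continuity gives radial symmetry, and both properties pass to the limits.

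If $u\in\mathcal S$, then $u(\tau)\to0$ uniformly outside $B_\ep$ as $\tau\to0$. Given $\delta>0$ and small $\tau$, we therefore have $u(\tau)\le M\chi_{B_\ep}+\delta$ for some $M$. Thus $u(t+\tau)\le v_\ep(t)+\delta$. Let $\tau$, $\delta$ and $\ep$ tend to $0$.
\end{proof}

\subsection{The growth of the very singular solution}

\begin{proof}[Proof of Theorem \ref{B}]
The function $\Theta$ is continuous and strictly decreasing, with limit $0$ at infinity. Flatness means that $\ln(1/r)=o(\ell(r))$. Fix a small $\delta>0$ and let $\sigma=1-\delta$. For large $L$ put $r_L=\sup\{r:\ell(r)>L\}$, so that $r_L\to0$ as $L\to\infty$.

\emph{Step 1: upper bound.} By \eqref{KO} and flatness, the $u_k$ satisfy the hypothesis of Proposition \ref{upper} with $g(r)=\frac{1+\delta}{p-1}\ell(\sigma r)$, for small $R$. Take $R=2r_L/\sigma$ and the level $\frac{1+\delta}{p-1}L$. We obtain
$$u_\infty\le2e^{(1+\delta)L/(p-1)}\quad\text{for }t>C_\delta r_L^2+\frac{(1+\delta)\Theta(L)}{\sigma^4\nu}.$$
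Since $\Theta(\sigma L)\ge\delta Lr_L^2$, for large $L$ this bound holds whenever $\nu t\ge(1+2\delta)\sigma^{-4}\Theta(\sigma L)$.

\emph{Step 2: lower bound.} By flatness, \eqref{S} holds for every $q$. So \eqref{holder} gives $A(r)\le C_\delta e^{-(1-\delta/2)\ell(r)}$ for small $r$. Apply Proposition \ref{chain} with
$$\eta=\sigma,\qquad R=r_L,\qquad m=e^{(1-\delta)L/(p-1)},\qquad g=\tfrac{1-\delta}{p-1}(\ell-L)_+.$$
For $j\ge1$ we have $\ell(r_j)>L$, and $\Lambda^j\le r_j^{-C}$ with $C=C(N,\delta)$. The left side of \eqref{cap} is therefore at most $C_\delta r_j^{-C(p-1)}e^{-\delta\ell(r_j)/2}$, which is below $\ep_0$ for all $j$ when $L$ is large.

Hence $u_\infty$ carries $m$ at scale $\sigma r_L$ at some time $t\ge\sigma^3\Theta(L)/\nu$. At that time $\sup u_\infty\ge m$. The supremum is attained at $x=0$ and is nonincreasing in $t$. Thus
$$(p-1)\ln u_\infty(0,t)\ge(1-\delta)L\quad\text{for }\nu t\le\sigma^3\Theta(L).$$
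In each step, choose $L$ so that the condition on $t$ is an equality. Taking $\delta$ small in terms of $\ep$ proves the theorem.
\end{proof}

\subsection{Uniqueness and classification}

If \eqref{S} holds with exponent $q\ge p$, integrating over $\{r<|x|<2r\}\times(r^2/2,r^2)$ gives
\begin{equation}\label{power}
h(r)\le Cr^{N(q-1)-2}\quad\text{for }r\le\tfrac12.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $\mu\in(\frac14,1)$ and put
$$U(x,t)=\mu^{2/(p-1)}u_\infty(\mu x,\mu^2t).$$
This is the function $u_\infty$ for the potential $h(\mu x)\le h(x)$. In particular it is a supersolution of \eqref{E} wherever it is finite. We shall prove that $\bar u\le U$. Letting $\mu\to1$ then gives $\bar u=u_\infty$. The constants below may depend on $\mu$ and $h$, but not on $R$.

\emph{Step 1: estimates at good scales.} Take $q'\in(p,q)$ and $\beta=N(q'-1)-2$. By \eqref{power}, $r^{-\beta}h(r)\to0$ as $r\to0$. Choosing near-maximizers of this function on shrinking intervals $(0,r_0]$, we find a sequence $R\to0$ along which
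$$h_R(r):=\frac{h(Rr)}{h(R)}\le\min\{1,2r^\beta\}\quad\text{for }r\le1.$$
The transformation $u\mapsto\kappa(R)^{-1}u(Rx,R^2t)$ replaces $h$ by $h_R$. We work with the transformed functions and keep their names. Put
$$D=1+\int_0^1r\ln\frac1{h_R(r)}\,dr,\qquad\rho=\mu^{-1/2}.$$
If \eqref{D} holds, then $R^2D\to0$. Otherwise $D=\infty$.

Corollary \ref{life} applies to $h_R$ at radius $1$, with $g=\ln(1/h_R)$, any fixed exponent in $(p,q')$, and $C_0$ independent of $R$. Combined with Lemma \ref{point} for $r=1$ and $\sigma'=\mu^{1/2}$, it gives
\begin{equation}\label{plateau}
U\ge c\quad\text{in }\overline B_\rho\times[s_0,s_0+d),\qquad d=cD,
\end{equation}
for a constant $s_0>0$.

In the other direction, apply \eqref{KO} and Proposition \ref{upper} to $S_t(M\chi_{B_\ep})$, with $e^{g(r)}=C_\rho\kappa(r/\rho)$ on $(0,\rho]$, where $\kappa$ now refers to $h_R$. Passing to the limit, we obtain
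\begin{equation}\label{roof}
\bar u(x,t)\le C\quad\text{if }|x|\ge\rho,\text{ or if }t\ge T:=CD.
\end{equation}

\emph{Step 2: $\bar u\le CU$.} Assume \eqref{D}. Extend $U$ by zero to negative times, let $n=\lfloor T/d\rfloor$, and set
$$W(x,t)=C'\sum_{i=0}^nU(x,t+s_0-id).$$
The number $n$ is bounded independently of $R$. The function $W$ is a supersolution in $\{|x|>\rho\}$ and in $\{t\ge T\}$. By \eqref{plateau}, for a large constant $C'$ it exceeds the bound in \eqref{roof} throughout $\overline B_\rho\times[0,T]$.

Comparison in the exterior of $B_\rho$ gives $\bar u\le W$ there for $t\le T$. By \eqref{roof}, we also have $\bar u(T)\le W(T)$ in $B_\rho$. Hence $\bar u\le W$ in $\R^N\times[T,\infty)$. In the original variables this reads
$$\bar u(x,t)\le C'\sum_{i=0}^nU(x,t+\tau_i)\quad\text{for }t\ge CR^2D,\qquad|\tau_i|\le CR^2D.$$
Letting $R\to0$ gives $\bar u\le CU$.

If \eqref{D} fails, then $d=\infty$ and the term $i=0$ suffices. Exterior comparison gives $\bar u(x,t)\le C'U(x,t+R^2s_0)$ for $|x|\ge\rho R$, in the original variables. Hence $\bar u\le C'U$ for $x\ne0$.

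\emph{Step 3: removal of the constant.} Choose $\theta>0$ so small that
$$w=(1+\theta)U-\theta\bar u\ge U/2.$$
By convexity, $(1+\theta)U^p\le w^p+\theta\bar u^p$. Since $h(\mu x)\le h(x)$, it follows that
$$\partial_tw-\Delta w+h(\mu x)w^p\ge0.$$
This holds in $Q_\infty$ under \eqref{D}, and for $x\neq0$ otherwise.

Let $z_k$ be the solution with data $k\delta_0$ for the potential $h(\mu x)$, so that $z_k\uparrow U$. The function $(z_k-w)_+$ is subcaloric in $Q_\infty$; when \eqref{D} fails, it vanishes near the time axis by \eqref{RB}. It is at most $kE-\frac12z_{2k}$, whose $L^1$ norm tends to $0$ with $t$ by \eqref{uk}. It therefore vanishes. Letting $k\to\infty$ gives $w\ge U$, that is, $\bar u\le U$.

\emph{Step 4: classification.} Let $u\in\mathcal S$. By Lemma \ref{radial}, $u$ is radially nonincreasing and $u\le\bar u=u_\infty$.

Suppose first that $|x_n|^Nu(x_n,t_n)\to\infty$ for some $(x_n,t_n)\to(0,0)$. With $s_n=|x_n|$ and any $k>0$, we have $u(t_n)\ge k|B_{s_n}|^{-1}\chi_{B_{s_n}}$ for large $n$. Lemma \ref{dirac} gives $u\ge u_k$, and so $u=u_\infty$.

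Otherwise $u\le C|x|^{-N}$ near $(0,0)$. Proposition \ref{upper}, with $e^{g(r)}=Cr^{-N}$ and $R=c\sqrt t$, gives $u\le Ct^{-N/2}$ for small $t$. Outside $B_1$ the function $u$ is bounded and subcaloric with zero initial data, so it has Gaussian decay. We may thus test with a cut-off function vanishing in $B_{r/2}$ and equal to $1$ outside $B_r$, and obtain
$$\int_{|x|>r}u(t)\,dx\le Ctr^{-2}\quad\text{for small }r\text{ and }t.$$
Taking $r=\sqrt t$ shows that the nonincreasing function $\int u(t)\,dx$ has a finite limit $k$ as $t\to0$. Fixing $r$ shows that $u(t)\to k\delta_0$. Hence $u\le kE$, and therefore $u\le u_k$. The norm $\|u_k(t)-u(t)\|_{L^1}$ is nonincreasing and tends to $0$ with $t$, so $u=u_k$.

The last assertion follows from Theorem \ref{A}.
\end{proof}

\section{Potentials which are only admissible}

\subsection{The maximal solution}

\begin{proof}[Proof of Theorem \ref{Dthm}(i)]
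Under \eqref{D}, the estimate \eqref{KO} and Proposition \ref{upper} bound $S_t(M\chi_{B_\ep})$ for $t\ge\tau$, uniformly in $M$ and $\ep$. So $\bar u$ is a V.S.S.

Assume now that \eqref{D} fails, and let $v=S_t(M\chi_{B_\ep})$ with $\ep\le\frac12$.

\emph{Step 1: passage to a larger ball.} Let $r\le\ep$ and $0<\eta<1$. Let $a\le M$ satisfy $a^{p-1}r^2h(r)\le1$. We claim that if $v\ge a$ in $\overline B_{\eta r/4}\times[0,t]$, then for every $\tau\ge0$
\begin{equation}\label{hot}
v\ge c_1\eta^{N-1}a\,e^{-C_2\tau/r^2}\quad\text{in }\overline B_{r/4}\times[0,t+\tau],
\end{equation}
where $c_1$ and $C_2=4\lambda_1+1$ depend only on $N$.

Let $G$ be the Green function of $-\Delta+1$ in $B_1$ with pole at $0$. It is radially decreasing, $G\le C|x|^{1-N}$, and $G\ge c$ in $B_{1/2}$. The function $aG(|x|/r)/G(\eta/4)$ is a stationary subsolution in $\{\eta r/4<|x|<r\}$, and it lies below $v$ on the parabolic boundary up to time $t$. Hence $v\ge a':=c\eta^{N-1}a$ in $B_{r/2}\times[0,t]$, where $a'\le a$. After time $t$ we compare $v$ in $B_{r/2}$ with the subsolution $a'e^{-C_2\tau/r^2}\phi(2x/r)$. This proves \eqref{hot}.

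\emph{Step 2: iteration.} Fix $\eta$ with $\eta^{1/2}\le c_1$, and put
$$r_j=\eta^j\ep,\qquad a_j=c_2\,r_j^{1/2-N}e^{\theta\ell(r_j)}.$$
Admissibility gives \eqref{power} with $q=p$, that is, $h(r)\le Cr^{\beta}$ with $\beta=N(p-1)-2$. Choose $\theta>0$ with $\theta(p-1)\le1$ and $\theta\beta\le\frac12$. Then
$$a_j^{p-1}r_j^2h(r_j)\le Cc_2^{p-1}r_j^{(p-1)(1/2-\theta\beta)}\le1$$
if $c_2$ is small.

Take $M=a_J$, and let $1\le j\le J$. By \eqref{hot}, the bound $v\ge a_j$ in $\overline B_{r_{j+1}/4}\times[0,t]$ implies $v\ge a_{j-1}$ in $\overline B_{r_j/4}\times[0,t+\tau_j]$, where
$$\tau_j=\theta C_2^{-1}r_j^2\big(\ell(r_j)-\ell(r_{j-1})\big).$$
The bound for $j=J$ holds with $t=0$, and $\sum\tau_j=\infty$ by \eqref{sum}. Letting $J\to\infty$, we conclude that $v_\ep\ge a_j$ in $B_{r_{j+1}/4}\times(0,\infty)$ for every $j$.

The sequence $r_j^Na_j$ is unbounded, since otherwise $\ell(r_j)=O(j)$ and \eqref{D} would hold. Lemma \ref{dirac} therefore gives $v_\ep(t)\ge u_1(s)$ for all $0<s<t$. This bound does not involve $\ep$, so $\bar u(t)\ge u_1(s)$. Since $u_1(s)\to\delta_0$ as $s\to0$, the radially nonincreasing function $\bar u(t)$ tends to infinity at the origin.
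\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{Dthm}(ii)]
We build $h$ from steps at widely separated scales. The $i$-th step will reduce the mass of any $u_k$ from at most $i$ to at most $i-1$.

\emph{Step 1: the potential.} Let $\alpha=N(p-1)/2\ge1$. Fix $b\ge2$ with $|B_1|(4\pi(b-1))^{-N/2}\le\frac18$, and let $B=B(N,p)$ be chosen below. Starting from $s_1=1$, we define $s_i$ for $i\ge2$ by induction, and write
$$t_i=s_{i-1}^2,\qquad J_i=\int_{bs_i^2}^{t_i}t^{-\alpha}dt,\qquad a_i=Bi^{-p}J_i^{-1}.$$
Since $\alpha\ge1$, we have $J_i\to\infty$ as $s_i\to0$. We can thus take $s_i$ so small that
$$bs_i^2\le\frac{t_i}2,\qquad a_i\le2^{-i}\exp(-s_{i-1}^{-3}),\qquad s_i^{2-2\alpha}+\int_{s_i^2}^1t^{-\alpha}dt\le C(N,p)J_i.$$
Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Set
$$h(x)=\sum_{i\ge2}a_i\chi(|x|/s_i).$$
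This potential is bounded, continuous and monotone. It is admissible because
$$\int_0^1\!\!\int_{|x|>s/2}E^p\,dx\,dt\le C\Big(s^{2-2\alpha}+\int_{s^2}^1t^{-\alpha}dt\Big),$$
which gives $I(1)\le C\sum i^{-p}$. Moreover $h(s_{i-1}/2)\le\exp(-s_{i-1}^{-3})$, so $\limsup_{r\to0}r^2\ell(r)=\infty$. As $\ell$ is nonincreasing, \eqref{D} fails.

\emph{Step 2: loss of mass.} Fix $k$ and let $m(t)=\int u_k(t)\,dx$, a nonincreasing function. We claim that $m(t_i)\le i-1$ for all $i\ge2$. This is clear for $i\ge k+1$. Suppose that it holds for all indices larger than $i$, but that $m(t_i)>i-1$.

Then $i/2\le m\le i$ on $[t_{i+1},t_i]$, and $m(t)\le i+\#\{j>i:t_j\ge t\}$ for all $t>0$. For $t\ge t_{i+1}$ it follows that
$$\int|x|^2u_k(t)\,dx\le2N\int_0^tm\le2N\Big(it+\sum_{j>i}t_j\Big)\le4Nit.$$
So the mass outside the ball of radius $\sqrt{32Nt}$ is at most $i/8$. Also $u_k(t)\le i\,(4\pi(t-s_i^2))^{-N/2}$, so for $t\ge bs_i^2$ the mass in $B_{s_i}$ is at most $i/8$.

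For $bs_i^2\le t\le t_i$, a mass of at least $i/4$ therefore lies in $\{s_i\le|x|\le\sqrt{32Nt}\}$, where $h\ge a_i$. By H\"older's inequality,
$$-m'(t)=\int hu_k^p\,dx\ge c(N,p)\,a_i\,i^p\,t^{-\alpha}.$$
Integration gives $1>m(t_{i+1})-m(t_i)\ge c(N,p)B$. This is false for $B=1/c(N,p)$, and the claim follows.

Consequently $u_\infty(t)\le i\,(4\pi(t-t_i))^{-N/2}$ for $t>t_i$. Since $t_i\to0$, the function $u_\infty$ is a V.S.S., whereas $\bar u$ is a R.B.\ by part (i).
\end{proof}

The potential just constructed satisfies \eqref{S} for every exponent smaller than $p$, and for those exponents $u_\infty$ is a R.B. Hence no condition on $h$ independent of the exponent can decide the behaviour of $u_\infty$ for all admissible potentials.

\section{Degeneracy along a curve}

\begin{proof}[Proof of Theorem \ref{Ethm}]
We may assume $a\ge1$. Write $h(x,t)=h_0(|x-\gamma(t)|)$, and let $D_r(t)$ be the ball of radius $r$ centred at $\gamma(t)$. Since $h\le C_\beta(|x|+\sqrt t)^\beta$ for all $\beta\geq0$, condition \eqref{adm} holds, and the $u_k$ are constructed as before.

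\emph{Step 1: the convergent case.} If $t\ge r^2$ and $x\notin D_{3ar}(t)$, then $h\ge h_0(r)$ in $B_r(x)\times(t-r^2,t)$. Hence
$$u_k(x,t)\le e^{g(r)}:=C(r^2h_0(r))^{-1/(p-1)}.$$
For $t\ge r^2$, the subcaloric function $z=(u_k-e^{g(r)})_+$ thus vanishes outside $D_{3ar}(t)$, and
$$\|z(t+\tau)\|_\infty\le(4\pi\tau)^{-N/2}|B_{3ar}|\,\|z(t)\|_\infty.$$
So its supremum is halved in every time interval of length $Cr^2$. This exponential decay is all that the proof of Proposition \ref{upper} uses. That proof gives
$$u_\infty\le2e^{g(R)}\quad\text{for }t>CR^2+C\int_0^Rr\,(g(r)-g(R))\,dr.$$
Under \eqref{D} this time tends to $0$ with $R$.

\emph{Step 2: the divergent case.} Let $r\le1$. Suppose that $u_\infty(t)\ge M$ in $D_r(t)$, where $M^{p-1}h_0(10ar)\le1$. In $D_{8ar}(t)\times(t,t+2r^2)$ we have $h\le h_0(10ar)$. Also $D_{2r}(t+\tau)\subset D_{4ar}(t)$ for $\tau\le2r^2$. As in Lemma \ref{point}, we obtain $u_\infty(t+\tau)\ge c_1M$ in $D_{2r}(t+\tau)$ for $r^2\le\tau\le2r^2$, where $c_1=c_1(N,a)<1$. Repeating this step gives
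\begin{equation}\label{tube}
u_\infty(t+\tau)\ge c_1^{\tau/r^2}M\quad\text{in }D_{2r}(t+\tau),\qquad\tau\ge r^2.
\end{equation}
Now put
$$r_j=2^{-j},\qquad\ell_j=\ln\frac1{h_0(10ar_j)},\qquad\theta=\frac1{4(p-1)},\qquad M_j=c_1^{-2j}e^{\theta\ell_j}.$$
By flatness, $M_j^{p-1}e^{-\ell_j}\le1$ for large $j$.

To start the iteration, note that in $B_{8ar_j}\times(0,r_j^2)$
$$h\le Ce^{-\ell_j/2}(|x|+\sqrt t)^{N(p-1)},\qquad(|x|+\sqrt t)^NE\le C.$$
For $k=e^{2\theta\ell_j}$ it follows that $hu_k^{p-1}\le C$ in this cylinder. Comparison with the Dirichlet heat kernel of $B_{8ar_j}$ gives $u_\infty(r_j^2)\ge ckr_j^{-N}$ in $D_{r_j}(r_j^2)$. By flatness, $ckr_j^{-N}\ge M_j$ for large $j$.

By \eqref{tube}, the bound $M_j$ on the ball of radius $r_j$ yields the bound $M_{j-1}$ on the ball of radius $r_{j-1}$, after any delay $\tau_j$ with
$$r_j^2\le\tau_j\le2r_j^2+\frac{\theta\,r_j^2(\ell_j-\ell_{j-1})}{\ln(1/c_1)}.$$
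If \eqref{D} fails, the upper bounds have infinite sum by \eqref{sum}. For large $n$, every $t\ge r_n^2$ can then be written as $r_J^2+\tau_J+\dots+\tau_{n+1}$ for some $J>n$. Hence $u_\infty(t)\ge M_n$ in $D_{r_n}(t)$ for all $t\ge r_n^2$. Since $M_n\to\infty$, the proof is complete.
\end{proof}

\end{document}
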